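\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Cbar}{\overline{C}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\Lmin}{L_{\min}}
\newcommand{\Lmax}{L_{\max}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\preview}[2]{\medskip\par\noindent{\bf Theorem [#1]} {\it #2}\par\medskip}

\title{Physarum Can Design Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
With two food sources, the standard model of the slime mold \emph{Physarum
polycephalum} finds a shortest path. With many food sources, it is observed to
build good networks. We prove that it does, on every graph and from every
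initial state, when tubes respond linearly to their load and cost is averaged
over time. If current is sent between random pairs of $k$ food sources, as in
the model of the Tokyo railway experiment, the cost is within $O(\log k)$ of the
optimum. If tubes respond to their peak load, the cost is within
$O(\sqrt{\log k})$ of the length of a shortest Steiner tree. For arbitrary
demands on $n$ nodes, with the load measured in an arbitrary norm, it is within
$O(\log^2 n)$ of the optimum. The first and the last bound are tight.

The proofs do not go through convergence, which can fail: we show that the
one-norm dynamics has periodic orbits.
\end{abstract}

\tableofcontents

\section{Introduction}

Tero et al.~\cite{TTS10} laid out oat flakes in the pattern of the cities around
Tokyo and let \emph{Physarum polycephalum} grow over them. The mold thinned into
a network of tubes comparable to the real railway in cost, efficiency and fault
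tolerance. They reproduced this behavior with a simple model, which extends the
one in~\cite{TKN07}. The tubes form an electrical network. In each step, a
current is sent between two random food sources, and every tube thickens or
shrinks according to the current it carries. For two food sources and a linear
response, Bonifaci, Mehlhorn and Varma~\cite{BMV12} proved that the model finds a
shortest path. They noted that its ability to design networks and to approximate
Steiner trees had not been analyzed. We supply such an analysis.

We use the formulation of~\cite{BFF22}, extended to an arbitrary norm. Let
$G=(N,E)$ be a connected undirected graph with $n$ nodes and $m$ arbitrarily
oriented edges. Edge $e$ has a length $L_e>0$, a diameter $D_e(t)>0$, and
conductance $c_e=D_e/L_e$. There are $\ell$ commodities. Commodity $i$ has a
nonzero demand vector $b^i\in\R^N$ whose entries sum to zero, and it induces an
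electrical flow $Q^i$. We collect the potential drops and currents on $e$ in
vectors $\Delta_e\in\R^\ell$ and $Q_e=c_e\Delta_e$. A norm $\norm{\cdot}$ on
$\R^\ell$ turns the currents into a \emph{load}, and the diameters follow the
load:
\begin{equation}\label{eq:dyn}
\dot D_e=\norm{Q_e}-D_e .
\end{equation}
For $\ell=1$, this is the dynamics of~\cite{BMV12}.

The associated design problem is the following. A \emph{routing} $F$ consists of
one flow $F^i$ for each demand $b^i$. A vector $y\in\R^E_{\ge0}$ is a
\emph{feasible network} if some routing has $\norm{F_e}\le y_e$ for all $e$. Its
\emph{cost} is $C(y)=\sum_e L_ey_e$, and $\OPT$ is the least cost of a feasible
network. Feasibility takes care of itself: $D(t)/(1-\eu^{-t})$ is feasible for
all $t>0$ (Lemma~\ref{lem:facts}). The question is what the network costs. We
write $C(t)=C(D(t))$ and define the \emph{long-run cost}
\[
\Cbar=\limsup_{T\to\infty}\frac1T\int_0^T C(t)\,dt .
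\]
If the trajectory converges, $\Cbar$ is the cost of its limit. Our main result
does not depend on the norm or on the number of commodities.

\preview{Theorems~\ref{thm:main} and~\ref{thm:torus} in Section~\ref{sec:main}}{For
all graphs, lengths, demands, norms and initial diameters,
$\Cbar\le 16\ln^2 n\cdot\OPT$. There are instances with
$\Cbar=\Omega(\log^2 n)\cdot\OPT$.}

This covers several classical problems. With source-sink demands and the maximum
norm, $\OPT$ is the value of the cut relaxation of Steiner forest. With general
demands and the maximum norm, it is the cost of a network that can serve any one
of $\ell$ scenarios. For buy-at-bulk design~\cite{AA97}, where $j$ paths on an
edge cost $\varphi(j)$ per unit length for a concave increasing $\varphi$ with
$\varphi(0)=0$, take $\norm z=\sum_j(\varphi(j)-\varphi(j-1))z^*_j$, where $z^*$
lists the $|z_i|$ in decreasing order. Then $\OPT$ is at most the optimal
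buy-at-bulk cost.

We obtain sharper bounds in the two cases that correspond to the experiments.
In both, $S\subseteq N$ is a set of $k$ food sources, and there is one commodity
of unit value for each unordered pair in $S$. Under the \emph{mean rule}, the
load of an edge is the average of its absolute currents. This is the expected
motion of the process of Tero et al.\ with linear response, and $\OPT$ is the
average distance between food sources.

\preview{Theorems~\ref{thm:mean} and~\ref{thm:random} in Section~\ref{sec:mean}}{Under
the mean rule with $k\ge3$, $\Cbar\le 60\ln k\cdot\OPT$, and this is tight up to
the constant. For a small enough step size, the random process itself satisfies
twice this bound in expectation.}

Under the \emph{peak rule}, the load of an edge is the largest of its absolute
currents. Let $\St$ be the length of a shortest tree that contains $S$.

\preview{Theorem~\ref{thm:steiner} in Section~\ref{sec:steiner}}{Under the peak
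rule, $\Cbar\le 8(1+\sqrt{6\ln k})\cdot\St$. At every time $t\ge2$, the tubes of
diameter at least $1/(4m)$ contain a Steiner tree of length at most $4C(t)$.}

The three bounds on $\Cbar$ are reached, up to a factor of four, after a time
that is logarithmic in the data (Lemma~\ref{lem:cert}).

Earlier analyses of~\eqref{eq:dyn} rest on Lyapunov functions. These have been
found for the two-norm, but not for the one-norm, which includes the mean
rule~\cite{BFF22,LPD22}. There is a reason for this.

\preview{Theorem~\ref{thm:periodic} in Section~\ref{sec:hubs}}{The one-norm
dynamics can have nonconstant periodic orbits. Hence, in general, it does not
converge and has no strict Lyapunov function.}

We therefore use a function that is only required to decrease while the network
is too expensive. It exists whenever a cheap network $y$ satisfies
\begin{equation}\label{eq:cert}
\sum_e c_e\norm{\Delta_e}^2\le\beta\sum_e y_e\norm{\Delta_e}
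\qquad\text{for all positive conductances $c$,}
\end{equation}
and it then gives $\Cbar\le\beta\, C(y)$. Neither lengths nor time occur
in~\eqref{eq:cert}, so the problem becomes one about static electrical networks.
For a Euclidean norm, \eqref{eq:cert} with $\beta=1$ is a summation by parts. For
a general norm, we place additional conductances along the competing routing and
apply the localization theorem for electrical flows to the enlarged network. For
the mean rule and the peak rule, we test Kirchhoff's law against nonlinear
functions of the potentials.

Section~\ref{sec:related} reviews earlier work, and Section~\ref{sec:open}
discusses the scope of the results. Section~\ref{sec:hubs} solves a small network
that oscillates. Section~\ref{sec:facts} collects the tools, and
Section~\ref{sec:main} proves the main result. Sections~\ref{sec:mean}
and~\ref{sec:steiner} treat the mean rule and the peak rule.

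\section{Related Work}\label{sec:related}

The case of one commodity is well understood. After~\cite{MO08,BMV12},
convergence was extended to linear programs, to discrete time, and to tubes that
react at different speeds~\cite{SV16,BBK19,KKM20}. Weighted sums of logarithms of
diameters were introduced by Miyaji and Ohnishi~\cite{MO08} and are used
in~\cite{BMV12}. Straszak and Vishnoi~\cite{SV16} combine such a sum with the
cost. Our Lemma~\ref{lem:cert} adapts this argument.

The closest work is that of Bonifaci et al.~\cite{BFF22}, who study
\eqref{eq:dyn} for the one-norm and the two-norm. For the two-norm, they show
that cost plus dissipated energy is a Lyapunov function and that, under a
nondegeneracy assumption, the dynamics converge to an optimal network. Lonardi et
al.~\cite{LFP21} study a related two-norm model. The convergence and the quality
of the one-norm dynamics are left open in~\cite{BFF22}. One-norm loads are used
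for railway networks in~\cite{WTT11,LPD22}; the authors of~\cite{LPD22} stress
that they have no theoretical guarantee for this case. Physarum heuristics for
Steiner trees have been evaluated experimentally; see~\cite{Sun19}. We know of no
earlier approximation guarantee for~\eqref{eq:dyn} with a non-Euclidean norm.

The localization theorem is due to Schild, Rao and Srivastava~\cite{SRS18}. We
use its sharp form by Gurel-Gurevich, Nachmias and Sachdeva~\cite{GNS26}, and we
borrow their use of the logarithmic mean in Lemma~\ref{lem:overlap}. The shift in
the proof of Lemma~\ref{lem:key} is in the spirit of Minty's passage from a
monotone operator $A$ to $A+I$~\cite{Min62}. Replacing the one-norm by a nearby
uniformly convex norm, as in Section~\ref{sec:mean}, is standard in mirror
descent. The lower bound in Theorem~\ref{thm:torus} discretizes the classical
fact that bounded pure second derivatives do not bound the mixed
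derivative~\cite{dLM64}.

\section{Discussion and Open Problems}\label{sec:open}

Conventional algorithms have better approximation ratios. The point of our
results is that one feedback rule, which sees only the load of a single tube,
approximates all of these problems at once. The mean rule comes from the
biological literature. The peak rule is our choice, and we make no biological
claim for it.

Like~\cite{BMV12}, we treat the linear response. The simulations
in~\cite{TTS10} move $D_e$ towards $f(|Q_e|)$ for a sigmoid $f$ with $f(x)=o(x)$
as $x\to0$. For such $f$, no guarantee can hold from all initial states. On two
parallel links, the state that uses only the longer link is stable whatever the
ratio of the lengths, because the current on the other link is of the order of
its diameter; compare~\cite{MOT08}. Is there a guarantee for a sigmoid response
from uniform initial diameters?

Several other questions remain. Does the peak rule have a constant ratio? We have
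no superconstant lower bound. Do our bounds hold at all large times, and not just
on average? On the periodic orbits of Section~\ref{sec:hubs}, the network changes
but its cost does not. The commodities in that example have several sources and
sinks. Can the mean rule itself oscillate?

\section{Two Hubs}\label{sec:hubs}

\begin{theorem}\label{thm:periodic}
On $K_{2,8}$ with unit lengths, there are eight demands for which
\eqref{eq:dyn} with the one-norm has nonconstant periodic orbits.
\end{theorem}

\begin{proof}
Call the two hubs $v_+$ and $v_-$. Split the eight leaves into classes $U$ and
$W$, each indexed by $\mathbb Z_4$. The commodities are the pairs $(1,a)$ and
$(2,a)$ with $a\in\mathbb Z_4$. Let $\pi=(1,1,1,-3)/12$ and
$\tau=(2,2,-1,-1)/12$. For a leaf $j$, define $z_j\in\R^8$ by
\[
\bigl(z_j^{(1,a)},z_j^{(2,a)}\bigr)=
\begin{cases}
(\pi_{j+a},\ \tau_{j+a}) & j\in U,\\
(\tau_{j+a},\ -\pi_{j+a}) & j\in W.
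\end{cases}
\]
Then $\norm{z_j}=1$. The demand is $2z_j$ at leaf $j$ and $-\sum_jz_j$ at each
hub.

Give the edge from $j$ to $v_\pm$ the diameter $1\pm\xi_j$, where $\xi_j=x$ on
$U$ and $\xi_j=y$ on $W$, with $|x|,|y|\le1/2$. Put
$\eta=\sum_j\xi_jz_j/\sum_j(1-\xi_j^2)$. The potentials $\pm\eta$ at $v_\pm$ and
$z_j+\xi_j\eta$ at $j$ produce the currents
\[
Q_{jv_\pm}=(1\pm\xi_j)\bigl(z_j\mp(1\mp\xi_j)\eta\bigr).
\]
These sum to $2z_j$ at leaf $j$ and to $\sum_jz_j$ at each hub, so they are the
electrical flows. Let $\Gamma=2-x^2-y^2\ge3/2$. The entries of $\pi$ sum to $0$
and those of $\tau$ to $1/6$. Thus $\eta^{(1,a)}=y/(24\Gamma)$ and
$\eta^{(2,a)}=x/(24\Gamma)$.

The entries of $(1\mp\xi_j)\eta$ are at most $1/48$ in absolute value. Hence
$Q_{jv_\pm}$ has the same sign vector $s_j$ as $z_j$, and
\[
\norm{Q_{jv_\pm}}-(1\pm\xi_j)=\mp(1-\xi_j^2)\langle s_j,\eta\rangle .
\]
The signs of $\pi$ sum to $2$ and those of $\tau$ to $0$. Therefore
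$\langle s_j,\eta\rangle$ equals $y/(12\Gamma)$ on $U$ and $-x/(12\Gamma)$ on
$W$. It follows that our diameters solve~\eqref{eq:dyn} whenever
\[
\dot x=-\frac{(1-x^2)\,y}{12\Gamma},\qquad
\dot y=\frac{(1-y^2)\,x}{12\Gamma}.
\]
This system conserves $(1-x^2)(1-y^2)$. Every level in $(3/4,1)$ defines a closed
curve in the square $|x|,|y|<1/2$ that contains no equilibrium, and this curve is
a periodic orbit.
\end{proof}

\section{Electrical Networks and Simple Facts}\label{sec:facts}

We write $|z|_r$ for the usual $r$-norm and reserve $\norm{\cdot}$ for the norm
in~\eqref{eq:dyn}. For a function $\psi$ on the nodes and an edge $e=(u,v)$, let
$\nabla_e\psi=\psi(u)-\psi(v)$, and let $B$ be the matrix of $\nabla$. A flow $f$
has demand $b$ if $B^{\top}f=b$. The Laplacian is
$\Lap=B^{\top}\mathrm{diag}(c)B$. A potential $p$ for the demand $b$ satisfies
$\Lap p=b$, that is,
\begin{equation}\label{eq:green}
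\sum_e c_e\,\nabla_ep\,\nabla_e\psi=\sum_v b_v\,\psi(v)\qquad\text{for all }\psi .
\end{equation}

We use the following standard facts~\cite[Chapter 2]{LP16}. An electrical flow
has no directed cycles, and it minimizes the energy $\sum_ef_e^2/c_e$ among flows
with its demand (Thomson's principle). The potential of a unit current from $u$
to $v$ is largest at $u$ and smallest at $v$. The difference of these two values
is the effective resistance $\rho(u,v)$. It equals the energy of the current, and
$\rho$ is a metric.

\medskip\noindent
\textbf{Localization Theorem}~\cite{GNS26}\textbf{.} \emph{For a connected graph
on $n$ nodes with positive conductances, let
$\Pi=\mathrm{diag}(c)^{1/2}B\Lap^+B^{\top}\mathrm{diag}(c)^{1/2}$. The matrix
with entries $|\Pi_{ef}|$ has spectral norm at most $2\ln n$.}
\medskip

Let $M$ be the larger of $\max_eD_e(0)$ and
$\max\{\norm z: |z_i|\le|b^i|_1/2\text{ for all }i\}$.

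\begin{lemma}\label{lem:facts}\leavevmode
\begin{enumerate}
\item[(i)] Equation~\eqref{eq:dyn} has a unique solution for all $t\ge0$, and
$0<D_e(t)\le M$.
\item[(ii)] For $t>0$, the network $D(t)/(1-\eu^{-t})$ is feasible. In
particular, $\Cbar\ge\OPT$.
\item[(iii)] Let $c$ be positive conductances for which $\Delta_e\ne0$ on every
edge. For the lengths $L_e=\norm{\Delta_e}$, the diameters $D_e=c_eL_e$ form an
equilibrium of cost $\sum_ec_e\norm{\Delta_e}^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The right-hand side of~\eqref{eq:dyn} is locally Lipschitz for $D>0$. Since
$Q^i$ has no cycles, $|Q^i_e|\le|b^i|_1/2$. Thus $-D_e\le\dot D_e\le M-D_e$, and
$D_e(t)$ stays in $[D_e(0)\eu^{-t},M]$.

(ii) We have $D_e(t)\ge\int_0^t\eu^{s-t}\norm{Q_e(s)}\,ds\ge
\norm{\int_0^t\eu^{s-t}Q_e(s)\,ds}$. The last integral, divided by $1-\eu^{-t}$,
is an average of routings and hence a routing.

(iii) These lengths and diameters give the conductances $c$, and
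$\norm{Q_e}=c_e\norm{\Delta_e}=D_e$.
\end{proof}

\section{Approximation for Every Norm}\label{sec:main}

\subsection{Certificates}

\begin{definition}
Fix the graph, the demands and the norm. A vector $y\in\R^E_{\ge0}$ is a
\emph{$\beta$-certificate} if it satisfies~\eqref{eq:cert}.
\end{definition}

Let $T_0=\max\{2,\ \ln(M/\min_eD_e(0)),\ 2\ln(C(0)/\OPT)\}$.

\begin{lemma}\label{lem:cert}
If $y$ is a $\beta$-certificate, then $\Cbar\le\beta\,C(y)$. Moreover,
$\frac1T\int_T^{2T}C(t)\,dt\le4\beta\,C(y)$ for all $T\ge T_0$.
\end{lemma}

\begin{proof}
Put $\sigma_e=\norm{\Delta_e}/L_e$, so that $\dot D_e=D_e(\sigma_e-1)$ and
$c_e\norm{\Delta_e}^2=L_eD_e\sigma_e^2$. Define
\[
Y=C(y),\qquad P=\sum_eL_ey_e\sigma_e,\qquad H=\sum_eL_ey_e\ln\frac{M}{D_e}\ge0 .
\]
Then $\dot H=Y-P$. From $2(\sigma-1)\le\sigma^2-1$ and~\eqref{eq:cert}, we get
\begin{equation}\label{eq:costdrift}
2\dot C=2\sum_eL_eD_e(\sigma_e-1)\le\sum_eL_eD_e\sigma_e^2-C\le\beta P-C .
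\end{equation}
Hence $V=2C+\beta H$ satisfies $\dot V\le\beta Y-C$. Since $V\ge0$,
\begin{equation}\label{eq:window}
\int_s^{s+T}C(t)\,dt\le\beta YT+V(s)\qquad\text{for all }s,T\ge0 .
\end{equation}
Taking $s=0$ proves the first claim. With Lemma~\ref{lem:facts}(ii), it also
gives $\OPT\le\beta Y$.

Now let $T\ge T_0$. As $P\ge0$, integrating~\eqref{eq:costdrift} yields
\[
2C(T)\le2\eu^{-T/2}C(0)+\beta\int_0^TP\,dt\le2\,\OPT+\beta\bigl(YT+H(0)-H(T)\bigr).
\]
We have $H(0)\le YT$ and $2\,\OPT\le\beta YT$. Thus $V(T)\le3\beta YT$, and
\eqref{eq:window} with $s=T$ gives the second claim.
\end{proof}

\subsection{Every Feasible Network Is a Certificate}

\begin{lemma}\label{lem:thomson}
Let $Q$ be the electrical routing for positive conductances $c$, and let $F$ be
any routing of the same demands. For every norm,
\[
\sum_e\frac{\norm{Q_e}^2}{c_e}\le4\ln^2n\,\sum_e\frac{\norm{F_e}^2}{c_e}.
\]
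\end{lemma}

\begin{proof}
We have $Q^i=\mathrm{diag}(c)B\Lap^+B^{\top}F^i$ for each $i$. This says that
$Q_e/\sqrt{c_e}=\sum_f\Pi_{ef}F_f/\sqrt{c_f}$. By the triangle inequality,
$\norm{Q_e}/\sqrt{c_e}\le\sum_f|\Pi_{ef}|\,\norm{F_f}/\sqrt{c_f}$. Apply the
Localization Theorem.
\end{proof}

Applied directly, this bound is too weak: a good routing may use tubes that the
mold has almost abandoned, and then the right-hand side is huge. We remove this
difficulty by reinforcing those tubes while keeping all potentials fixed.

\begin{lemma}\label{lem:key}
For all positive conductances $c$ and every routing $F$,
\[
\sum_ec_e\norm{\Delta_e}^2\le16\ln^2n\,\sum_e\norm{F_e}\,\norm{\Delta_e}.
\]
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$ and set
\[
a_e=\frac{\norm{F_e}}{\norm{\Delta_e}+\varepsilon},\qquad c'_e=c_e+a_e,\qquad
Q'_e=Q_e+a_e\Delta_e,\qquad F'_e=F_e+a_e\Delta_e .
\]
Since $Q'-F'=Q-F$, the flows $Q'$ and $F'$ meet the same demands. Since
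$Q'_e=c'_e\Delta_e$ and $\Delta$ comes from a potential, $Q'$ is the electrical
routing of these demands for the conductances $c'$.

We have $\norm{F'_e}\le2\norm{F_e}$. If $F_e\ne0$, then $c'_e\ge a_e>0$ gives
\[
\frac{\norm{F'_e}^2}{c'_e}\le4\norm{F_e}\bigl(\norm{\Delta_e}+\varepsilon\bigr),
\]
and if $F_e=0$, both sides vanish. Lemma~\ref{lem:thomson} for $c'$ now yields
\[
\sum_ec_e\norm{\Delta_e}^2\le\sum_ec'_e\norm{\Delta_e}^2
=\sum_e\frac{\norm{Q'_e}^2}{c'_e}
\le16\ln^2n\,\sum_e\norm{F_e}\bigl(\norm{\Delta_e}+\varepsilon\bigr).
\]
Let $\varepsilon\to0$.
\end{proof}

\begin{theorem}\label{thm:main}
For all graphs, lengths, demands, norms and positive initial diameters,
$\Cbar\le16\ln^2n\cdot\OPT$. For $T\ge T_0$, the average cost over $[T,2T]$ is at
most $64\ln^2n\cdot\OPT$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:key}, every feasible network is a $16\ln^2n$-certificate. Apply
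Lemma~\ref{lem:cert} to an optimal one.
\end{proof}

\subsection{The Torus}

\begin{theorem}\label{thm:torus}
For infinitely many $n$, there is an instance with the maximum norm that has an
equilibrium with positive diameters and cost $\Omega(\log^2n)\cdot\OPT$.
\end{theorem}

\begin{proof}
Let $G$ be the square grid on the torus of side $2^{J+2}$, so that
$J=\frac12\log_2n-2$. Give all edges conductance one. Fix a smooth function
$\chi$ with $\chi(x)=x$ for $|x|\le1$ and $\chi(x)=0$ for $|x|\ge2$, and let
$A=\sup|\chi|\cdot\sup|\chi''|$. Define
\[
w(x,y)=\sum_{j=0}^{J-1}4^j\,\chi(x/2^j)\,\chi(y/2^j).
\]
This function vanishes outside $[-2^J,2^J]^2$, so we may regard it as a smooth
function on the torus. The term $\chi''(x/2^j)$ vanishes unless
$2^j<|x|<2^{j+1}$. Hence $|\partial_x^2w|\le A$, and likewise
$|\partial_y^2w|\le A$. Second differences with unit step are averages of second
derivatives. They obey the same bounds, and so $|\Lap w|\le2A$ on the grid. On
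$[-1,1]^2$, however, $w=Jxy$.

Let $p(x,y)=w(x+1,y)-w(x,y)$. The drop of $p$ is at most $A$ on every horizontal
edge. It is not zero on all of them, since $w(\cdot,1)$ is periodic and not
constant. On the vertical edge from $(0,1)$ to $(0,0)$, the drop is $J$. The
demand $\Lap p$ is met by sending $(\Lap w)(x+1,y)$ from $(x,y)$ to $(x+1,y)$.
This flow uses only horizontal edges and has absolute value at most $2A$.

Take the $n$ translates of $\Lap p$ as the demands. In the maximum norm,
$0<\norm{\Delta_e}\le A$ on all horizontal edges and $\norm{\Delta_e}\ge J$ on
all vertical edges. Lemma~\ref{lem:facts}(iii) gives lengths
$L_e=\norm{\Delta_e}$ and an equilibrium of cost at least $nJ^2$. Diameter $2A$
on the horizontal edges alone is feasible, so $\OPT\le2A^2n$.
\end{proof}

\section{Random Pairs of Food Sources}\label{sec:mean}

\subsection{The Mean Rule}

Under the mean rule, $\norm z=\binom k2^{-1}\sum_{\{i,j\}}|z^{ij}|$, where the sum
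is over the pairs in $S$. Fix a shortest path for each pair, and let $y^*_e$ be
the fraction of these paths that use $e$. Then $C(y^*)=\OPT$.

Let $\mu$ be the uniform distribution on $S$. For $i\in S$, let $g_i$ be the
potential for the demand $\mathbf 1_i-\mu$, normalized by
$\sum_{v\in S}g_i(v)=0$. Then $\sum_ig_i=0$, and $g_i-g_j$ is a potential for the
pair $\{i,j\}$. Write $g(v)=(g_i(v))_{i\in S}\in\R^S$.

If $z_1,\dots,z_k$ are elements of a normed space that sum to zero, then
$z_i=\frac1k\sum_j(z_i-z_j)$. The triangle inequality therefore gives
\begin{equation}\label{eq:pairs}
\frac1k\sum_i|z_i|\ \le\ \binom k2^{-1}\sum_{\{i,j\}}|z_i-z_j|\ \le\ \frac2k\sum_i|z_i| .
\end{equation}
Applied to the numbers $\nabla_eg_i$, this says
\begin{equation}\label{eq:compare}
\tfrac1k\,|\nabla_eg|_1\le\norm{\Delta_e}\le\tfrac2k\,|\nabla_eg|_1 .
\end{equation}

\begin{lemma}\label{lem:mean}
For $k\ge3$, the network $y^*$ is a $60\ln k$-certificate.
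\end{lemma}

\begin{proof}
Let $Z=\sum_{v\in S}|g(v)|_1$. We use~\eqref{eq:compare}, the triangle inequality
along the chosen paths, and~\eqref{eq:pairs} for the vectors $g(v)$, $v\in S$:
\begin{equation}\label{eq:meanlower}
\sum_ey^*_e\norm{\Delta_e}\ \ge\ \frac1k\binom k2^{-1}
\sum_{\{u,v\}\subseteq S}|g(u)-g(v)|_1\ \ge\ \frac Z{k^2}.
\end{equation}

Let $r=1+1/\ln k\in(1,2]$, and let $\Psi$ be the gradient of $\frac12|z|_r^2$,
namely $\Psi_i(z)=|z|_r^{2-r}|z_i|^{r-1}\operatorname{sign}z_i$. Then
$|\Psi_i(z)|\le|z|_r\le|z|_1$. The function $\frac12|z|_r^2$ is
$(r-1)$-strongly convex with respect to $|\cdot|_r$~\cite{BCL94}, that is,
\[
\langle\Psi(z)-\Psi(z'),\,z-z'\rangle\ge(r-1)\,|z-z'|_r^2 .
\]
Also $|z|_1\le k^{1-1/r}|z|_r\le\eu\,|z|_r$. Combining these facts
with~\eqref{eq:green} for $p=g_i$ and $\psi=\Psi_i\circ g$, we obtain
\begin{align*}
\sum_ec_e|\nabla_eg|_1^2
&\le\eu^2\ln k\,\sum_{i\in S}\sum_ec_e\,\nabla_eg_i\,\nabla_e(\Psi_i\circ g)\\
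&=\eu^2\ln k\,\sum_{i\in S}\Bigl(\Psi_i(g(i))-\frac1k\sum_{v\in S}\Psi_i(g(v))\Bigr)
\ \le\ 2\eu^2Z\ln k .
\end{align*}
By~\eqref{eq:compare}, $\sum_ec_e\norm{\Delta_e}^2\le8\eu^2\ln k\cdot Z/k^2$.
Since $8\eu^2<60$, the claim follows from~\eqref{eq:meanlower}.
\end{proof}

\begin{theorem}\label{thm:mean}
Under the mean rule with $k\ge3$, $\Cbar\le60\ln k\cdot\OPT$. For infinitely many
$k$, there is an instance that has an equilibrium with positive diameters and
cost $\Omega(\log k)\cdot\OPT$.
\end{theorem}

\begin{proof}
The upper bound follows from Lemmas~\ref{lem:cert} and~\ref{lem:mean}.

For the lower bound, let $X$ be a $3$-regular graph on $k$ nodes whose Laplacian
has spectral gap at least an absolute constant $\lambda>0$~\cite{HLW06}. Let $G$
be the complete graph on these nodes, and let $S=N$. Give the edges of $X$
conductance one and all other edges conductance $\varepsilon$.

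First take $\varepsilon=0$. Then
$g(v)=\Lap^+\mathbf 1_v=\int_0^\infty(\eu^{-t\Lap}\mathbf 1_v-\mu)\,dt$, so
\[
|g(v)|_1\le\int_0^\infty\min\{2,\sqrt k\,\eu^{-\lambda t}\}\,dt=O(\log k).
\]
By~\eqref{eq:compare}, $\norm{\Delta_e}=O(k^{-1}\log k)$ for every edge of $G$.
On the other hand, a unit flow between nodes that are $d$ hops apart in $X$ has
one-norm at least $d$, and the average hop distance in a $3$-regular graph is
$\Omega(\log k)$. Hence $\sum_{e\in X}\norm{\Delta_e}=\Omega(\log k)$. As $X$ has
$3k/2$ edges, Cauchy--Schwarz gives
$\sum_{e\in X}\norm{\Delta_e}^2=\Omega(k^{-1}\log^2k)$.

By continuity, both estimates hold for small $\varepsilon>0$. Every $\Delta_e$ is
nonzero, because the endpoints of $e$ form a commodity. Now
Lemma~\ref{lem:facts}(iii) gives an equilibrium of cost $\Omega(k^{-1}\log^2k)$.
All pairs are adjacent in $G$, so $\OPT\le\max_eL_e=O(k^{-1}\log k)$.
\end{proof}

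\subsection{The Random Process}

We now activate one pair at a time. Let each commodity $i$ be a source-sink pair
of unit value, drawn with probability $w_i>0$, and let
$\norm z=\sum_iw_i|z_i|$. For a step size $h$ and independent draws
$i(0),i(1),\dots$, the process is
\[
D_e(t+1)=(1-h)\,D_e(t)+h\,\bigl|Q^{i(t)}_e(t)\bigr| .
\]
Let $\Lmin$ and $\Lmax$ be the extreme edge lengths, and let
$K=1024\,(n\Lmax/\Lmin)^2\sum_i1/w_i$.

\begin{theorem}\label{thm:random}
If $0<h\le1/(1+K)$ and $y$ is a $\beta$-certificate, then
\[
\limsup_{T\to\infty}\frac1T\sum_{t<T}\Ex\,C(t)\le2\beta\,C(y).
\]
In particular, the left-hand side is at most $120\ln k\cdot\OPT$ for uniform
pairs among $k\ge3$ food sources, and at most $32\ln^2n\cdot\OPT$ for every
distribution on pairs.
\end{theorem}

\begin{proof}
Let $\sigma^i_e=|\Delta^i_e|/L_e$. We first show that
\begin{equation}\label{eq:moment}
\limsup_{t\to\infty}\ \sum_iw_i\,\Ex\,(\sigma^i_e)^2\le K\qquad\text{for every }e .
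\end{equation}
Fix $i$ and write $w=w_i$. Let $\kappa(0)=\min_eD_e(0)$ and
$\kappa(t+1)=(1-h)\kappa(t)+h\,[i(t)=i]$. By induction, the capacities $D(t)$
admit a flow of value $\kappa(t)$ for pair $i$. Removing cycles and rescaling, we
get a unit flow $f$ with $|f_e|\le D_e/\kappa$ and $\sum_e|f_e|\le n$. By
Thomson's principle, the effective resistance of the pair is at most
$\sum_eL_ef_e^2/D_e\le n\Lmax/\kappa$. Hence
$\sigma^i_e\le n\Lmax/(\Lmin\kappa)$.

Write $\kappa=\kappa(t)$ and $\kappa'=\kappa(t+1)$. We have $h\le w/16$, and so
$(1-h)^{-2}\le1+3h$. Therefore
\[
\Ex[\kappa'^{-2}\mid\kappa]\le(1+3h)\,\kappa^{-2}\,\bigl(1-w+w(1+h/\kappa)^{-2}\bigr).
\]
If $\kappa\le w/16$, then $(1+h/\kappa)^{-2}\le(1+16h/w)^{-1}\le1-8h/w$, so the
last factor is at most $1-8h$. If $\kappa>w/16$, then that factor is at most $1$
and $\kappa^{-2}\le256/w^2$. In both cases,
\[
\Ex[\kappa'^{-2}\mid\kappa]\le(1-h)\,\kappa^{-2}+1024\,h/w^2 .
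\]
Thus $\limsup_t\Ex\,\kappa(t)^{-2}\le1024/w^2$, which proves~\eqref{eq:moment}.

Define $Y$, $P$ and $H$ as in Lemma~\ref{lem:cert}; the bound $D_e\le M$ still
holds. A step multiplies $D_e$ by $1+h(\sigma_e^{i(t)}-1)$. We have
$\ln(1+x)\ge x-x^2$ for $x\ge-1/2$, and $(\sigma-1)^2\le1+\sigma^2$ for
$\sigma\ge0$. Hence
\[
\Ex[H(t)-H(t+1)\mid D(t)]\ \ge\ h(P-Y)-h^2\sum_eL_ey_e\Bigl(1+\sum_iw_i(\sigma^i_e)^2\Bigr).
\]
Take expectations, sum over $t$, and use $H\ge0$ and~\eqref{eq:moment}. This
gives $\limsup_T\frac1T\sum_{t<T}\Ex P(t)\le Y+h(1+K)Y\le2Y$. Exactly as
in~\eqref{eq:costdrift},
\[
2\,\Ex[C(t+1)-C(t)\mid D(t)]\le h(\beta P-C).
\]
Summing over $t$ and using $C\ge0$ proves the bound. The two special cases follow
from Lemmas~\ref{lem:mean} and~\ref{lem:key}.
\end{proof}

\section{Steiner Trees}\label{sec:steiner}

Under the peak rule, $\norm z=\max_{\{i,j\}}|z^{ij}|$. By the max-flow min-cut
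theorem, a network is feasible exactly when every cut that separates two food
sources has capacity at least one. The main step is to bound the overlap of two
currents that share an endpoint. Cauchy--Schwarz bounds it by the geometric mean
of the two resistances. We need a bound close to the smaller one.

\begin{lemma}\label{lem:overlap}
Let $u$ and $w$ be potentials of unit currents from nodes $a$ and $b$,
respectively, to a node $o\ne b$. Let $R=\rho(a,o)$ and $r=\rho(b,o)$. Then
\[
\sum_ec_e\,|\nabla_eu|\,|\nabla_ew|\le r\sqrt{\tfrac32\ln(1+R/r)} .
\]
\end{lemma}

\begin{proof}
Normalize $u(o)=w(o)=0$. Then $u,w\ge0$, $u(a)=R$ and $w(b)=r$.
By~\eqref{eq:green}, both $u(b)$ and $w(a)$ equal
$\gamma=\sum_ec_e\nabla_eu\nabla_ew$. Write $\bar u_e$ and $\bar w_e$ for the
averages over the two endpoints of $e$. Then
$\nabla_e(uw)=\bar u_e\nabla_ew+\bar w_e\nabla_eu$ and
$\nabla_e(w^2)=2\bar w_e\nabla_ew$. Using~\eqref{eq:green} twice more,
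\[
\sum_ec_e\bar u_e(\nabla_ew)^2
=\sum_ec_e\nabla_ew\,\nabla_e(uw)-\frac12\sum_ec_e\nabla_eu\,\nabla_e(w^2)
=\gamma r-\frac{\gamma^2}2\le\frac{r^2}2 .
\]
Since $\sum_ec_e(\nabla_ew)^2=r$, it follows that
\begin{equation}\label{eq:first}
\sum_ec_e(r+\bar u_e)(\nabla_ew)^2\le\tfrac32r^2 .
\end{equation}
The logarithmic mean is at most the arithmetic mean, that is,
$2(x-x')^2/(x+x')\le(x-x')(\ln x-\ln x')$ for $x,x'>0$. Hence
\begin{equation}\label{eq:second}
\sum_ec_e\frac{(\nabla_eu)^2}{r+\bar u_e}\le\sum_ec_e\nabla_eu\,\nabla_e\ln(r+u)=\ln(1+R/r).
\end{equation}
The claim follows from~\eqref{eq:first}, \eqref{eq:second} and Cauchy--Schwarz.
\end{proof}

\begin{lemma}\label{lem:tree}
Under the peak rule, the indicator vector $y$ of any tree that contains $S$ is an
$8(1+\sqrt{6\ln k})$-certificate.
\end{lemma}

\begin{proof}
List the food sources as $s_0,\dots,s_{k-1}$ in the order in which a depth-first
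traversal of the tree first visits them. Let $r_j=\rho(s_{j-1},s_j)$ and
$W=\sum_{j=1}^{k-1}r_j$. The pair $\{s_{j-1},s_j\}$ is a commodity with total
potential drop $r_j$. So $r_j$ is at most the sum of $\norm{\Delta_e}$ along the
tree path between these two nodes. Each edge lies on at most two of these paths,
and therefore
\begin{equation}\label{eq:tour}
W\le2\sum_ey_e\norm{\Delta_e}.
\end{equation}

Let $p^j$ be a potential of the unit current from $s_0$ to $s_j$, with $p^0=0$.
Then $d^j=p^j-p^{j-1}$ is a potential of the unit current from $s_{j-1}$ to
$s_j$. Every commodity has a potential of the form $p^j-p^i$. Telescoping the
squares, we get
\[
\frac14\norm{\Delta_e}^2\le\max_j(\nabla_ep^j)^2
\le\sum_{j=1}^{k-1}\Bigl((\nabla_ed^j)^2+2\,|\nabla_ep^{j-1}|\,|\nabla_ed^j|\Bigr).
\]
Multiply by $c_e$ and sum over $e$. The currents of $p^{j-1}$ and $d^j$ share the
endpoint $s_{j-1}$, and $\rho(s_0,s_{j-1})\le W$ because $\rho$ is a metric. By
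Lemma~\ref{lem:overlap},
\[
\frac14\sum_ec_e\norm{\Delta_e}^2\le W+\sqrt6\,\sum_{j=1}^{k-1}r_j\sqrt{\ln(1+W/r_j)}
\le W\bigl(1+\sqrt{6\ln k}\bigr).
\]
The last step is Jensen's inequality for the concave function $\sqrt{\ln(1+x)}$
with the weights $r_j/W$, under which $W/r_j$ has mean $k-1$. Combine this
with~\eqref{eq:tour}.
\end{proof}

\begin{theorem}\label{thm:steiner}
Under the peak rule, $\Cbar\le8(1+\sqrt{6\ln k})\cdot\St$, and for $T\ge T_0$ the
average cost over $[T,2T]$ is at most four times this bound. At every time
$t\ge2$, the edges of diameter at least $1/(4m)$ contain a Steiner tree of length
at most $4C(t)$.
\end{theorem}

\begin{proof}
For the bounds on the cost, apply Lemmas~\ref{lem:tree} and~\ref{lem:cert} to a
shortest Steiner tree.

Let $t\ge2$. By Lemma~\ref{lem:facts}(ii), every cut that separates two food
sources has capacity at least $1-\eu^{-2}>3/4$. The edges of diameter below
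$1/(4m)$ contribute at most $1/4$ to it. So $2D(t)$, restricted to the remaining
edges, gives every such cut capacity at least one. Goemans and
Williamson~\cite{GW95} showed that a graph with nonnegative capacities of this
kind contains a Steiner tree whose length is at most twice their cost. This tree
has length at most $4C(t)$.
\end{proof}

\end{document}
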